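# The critical exponent for almost sure extinction in stochastic fast diffusion and self-organized criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Without noise, bounded solutions of the fast diffusion equation on a bounded domain vanish in finite time. We prove that this remains true almost surely for every Hölder continuous linear multiplicative Itô noise if and only if $m\ge (d-2)/d$. Below this exponent we construct noises that keep the solution alive forever with probability arbitrarily close to one. In high dimensions these noises can have any prescribed finite smoothness. For the Bak–Tang–Wiesenfeld and Zhang models we prove that the extinction time has all moments, in every dimension, with no smallness, nondegeneracy or finite-rank assumption on the noise.

## 1. Introduction

Let $O\subset\mathbb R^d$ be a bounded smooth domain, let $\beta=(\beta_k)$ be independent Brownian motions, and let $f=(f_k):\bar O\to\ell^2$ be bounded. Consider

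$$dX\in\Delta\Psi(X)\,dt+X\,f\cdot d\beta,\qquad X_0=x\in L^\infty(O),\quad x\ge0, \tag{1}$$

with zero Dirichlet conditions. The standard nonlinearities are:

- **fast diffusion:** $\Psi(r)=r^m$ with $0<m<1$;
- **the Bak–Tang–Wiesenfeld (BTW) model:** $\Psi=H$, the Heaviside graph;
- **the Zhang model:** $\Psi=H+\tilde\Psi$, with $\tilde\Psi$ Lipschitz, $\tilde\Psi(0)=0$ and $\operatorname{ess\,inf}\tilde\Psi'>0$.

The state $0$, the critical state of the last two models, is absorbing. Put $\tau=\inf\{t:X_t=0\}$. Without noise, $\tau<\infty$ [8]. The central question, going back to Barbu, Da Prato and Röckner [1], is whether this is robust under noise: is $\mathbb P(\tau<\infty)=1$?

### Previous results

In [1], extinction is proved with positive probability for the Zhang model with $d=1$ and small data. Asymptotic results for BTW appear in [4]. Röckner and Wang [15] proved exponential integrability of $\tau$ for the Zhang model in all dimensions, provided the noise is small. Gess [10] proved almost sure extinction for BTW in all dimensions, for finitely many $C^2$ modes satisfying an additional hypothesis (H) on the associated geometric Brownian motions. He notes that his method does not seem to extend to $m>0$.

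For fast diffusion with general space-dependent noise, extinction is known with positive probability, for small data or small noise, when $m\ge(d-2)/(d+2)$ [2, 3, 15]. The abstract criteria for probability one in [12, 15] apply to fast diffusion only under a lower bound on the radial component of the noise in the state space. See also [9] for multivalued equations.

### New results

Put
$$\alpha_c=\frac{d(1-m)}2-1 .$$

**Theorem 1.** Let $\Psi(r)=r^m$, $0<m<1$.

**(a)** Suppose that $f:\bar O\to\ell^2$ is $\alpha$-Hölder for some $\alpha\in(0,1]$ with $\alpha>\alpha_c$, or that $f$ is continuous and nowhere zero on $\bar O$. Then $\mathbb P(\tau<\infty)=1$ for every $x$.

**(b)** There is $c_m>0$, depending only on $m$, with the following property. If $0<\alpha<c_m\alpha_c$ and $\delta>0$, there is a compactly supported $f\in C^\alpha(O;\ell^2)$ such that $\mathbb P(\tau=\infty)>1-\delta$ for $x\equiv1$. Here $\alpha$ may exceed $1$.

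**Corollary.** Almost sure extinction holds for all Hölder noises and all bounded nonnegative data if and only if $m\ge(d-2)/d$. It holds for all $m\in(0,1)$ and all Lipschitz noises if $d\le4$. For each $m\in(0,1)$ and $k\in\mathbb N$, it fails for some $C^k$ noise in every sufficiently high dimension.

The sandpile models have no such transition.

**Theorem 2.** Let $d\ge1$ and $f\in W^{1,s}(O;\ell^2)$ for some $s>\max(d,2)$.

**(a)** In the Zhang model, $\mathbb Ee^{c\tau}<\infty$ for some $c>0$.

**(b)** In the BTW model, $\mathbb E\tau^k<\infty$ for every $k$.

The standing hypothesis of [1, 2] is $d\le3$ and $f_k=\mu_ke_k$ with $\sum\mu_k^2\lambda_k^2<\infty$, where $(\lambda_k,e_k)$ are the Dirichlet eigenpairs. It gives $f\in H^2\subset W^{1,6}\subset C^{1/2}$, while $\alpha_c<1/2$. Thus **under the original hypothesis all three models become extinct almost surely**, whatever the size of the noise or of the datum.

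The exponent $\alpha_c$ has a simple explanation. Write
$$\mu=\frac2{1-m}.$$
A lump of radius $\ell$ on which $|f|\approx\sigma$ outlives the noise time $\sigma^{-2}$ only if its height exceeds $(\sigma\ell)^{-\mu}$. If $\sigma=\ell^\alpha$, such a lump has mass $\ell^{\mu(\alpha_c-\alpha)}$. Total mass is a supermartingale, so small lumps of this kind cannot occur when $\alpha>\alpha_c$. In the range of (b), we arrange for them to reproduce as a supercritical branching process.

We do not determine the exact regularity threshold when $\alpha_c>0$. Our examples use infinitely many modes and have finite smoothness.

*Notation.* We write $G=(-\Delta)^{-1}$ with Dirichlet conditions, and $\mathcal LZ$ for the drift of an Itô process $Z$. The positive constants $c,C$ may change from line to line.

## 2. Solutions and comparison

In Sections 2–4, $\Psi(r)=r^m$. A *solution* on a bounded Lipschitz domain is an adapted process $X\ge0$ that satisfies (1) in $H^{-1}$ and, for all $T$,
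$$X\in L^2(\Omega;C([0,T];L^2)),\qquad X,X^m\in L^2(\Omega\times(0,T);H_0^1).$$
A *subsolution* may have an additional square-integrable drift $-h\le0$. Both notions are also used between stopping times. When $f$ is regular enough for the usual $H^{-1}$ theory, uniqueness in that theory shows that our solution is the usual one.

We use the standard Itô formula [7, 13]. Suppose $du=(\Delta v-h)dt+uf\cdot d\beta$ with $u,v\in L^2_tH^1$. Let $S'$ be Lipschitz and piecewise $C^1$, let $\varphi$ be Lipschitz, and assume $S'(u)\varphi\in H^1_0$. Then

$$\mathcal L\!\int S(u)\varphi=-\int\nabla v\cdot\nabla(S'(u)\varphi)-\int hS'(u)\varphi+\frac12\int S''(u)u^2|f|^2\varphi, \tag{2}$$

and the martingale differential is $(\int S'(u)u\varphi f)\cdot d\beta$.

**Lemma 3 (logarithmic estimate).** Let $X$ be a solution, let $\phi$ be smooth and compactly supported in its domain, and let $0<\delta<1$. Put $L_\delta(X)=\log_+\frac1{X^m\vee\delta}$. Then
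$$\mathbb E\Big[\int_s^t\!\!\int\phi^2|\nabla L_\delta(X)|^2\,\Big|\,\mathcal F_s\Big]\le C(1+t-s),$$
where $C$ depends only on $m$, $\phi$ and $\sup_{\operatorname{supp}\phi}|f|$.

*Proof.* Apply (2) with $\varphi=\phi^2$, $S'(r)=-\big(\frac1{r^m\vee\delta}-1\big)_+$ and $S(1)=0$. Then $0\le S\le1/(1-m)$ and $r^2S''\le1$. With $\eta=X^m$, the diffusion term is
$$-\int\phi^2|\nabla L_\delta|^2-\int S'(X)\nabla\eta\cdot\nabla\phi^2 .$$
The part of the last term on $\{\eta\le\delta\}$ equals $(\delta^{-1}-1)\int\nabla(\eta\wedge\delta)\cdot\nabla\phi^2\le\|\Delta\phi^2\|_1$. The rest is at most $2\int|\phi||\nabla\phi||\nabla L_\delta|$. Young's inequality finishes the proof. ∎

**Lemma 4 (comparison).** Let $X$ be a solution on $U$, and let $V$ be a subsolution on $U'\subset U$ with the same noise. If $V\le X$ on $U'$ initially, this remains true.

*Proof.* Put $Z=V-X$, $\eta=X^m$, $\zeta=V^m-\eta$, $b=X^{1-m}/m$ and $\bar b=V^{1-m}/m$. Then $\nabla Z=\bar b\nabla\zeta+(\bar b-b)\nabla\eta$. On $\{Z>0\}$ we have $0\le\bar b-b\le ZV^{-m}/m$, so
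$$-\nabla Z\cdot\nabla\zeta\le\frac{(\bar b-b)^2}{4\bar b}|\nabla\eta|^2\le\frac{Z^{1+m}}{4m}\,\frac{|\nabla\eta|^2}{\eta^2}1_{\eta>0}.$$
By Lemma 3 and monotone convergence, $\eta^{-2}|\nabla\eta|^21_{\eta>0}$ is integrable over $\Omega\times(0,T)\times K$ for each compact $K\subset U$.

Apply (2) to $Z$ with $S'(z)=\min(z_+/\delta,1)$, $S(0)=0$ and $0\le\varphi\in C_c^\infty(U')$. The two terms containing $S''$ have expected time integral at most $C(\delta^m+\delta)$. Letting $\delta\to0$ gives
$$\mathbb E\int (Z_t)_+\varphi\le-\mathbb E\iint\nabla\zeta_+\cdot\nabla\varphi .$$
Here $\zeta_+\in H_0^1(U')$ because $\zeta_+\le V^m$. Let $\varphi\to G_{U'}1>0$ in $H^1_0(U')$. The right side tends to $-\mathbb E\iint\zeta_+\le0$. ∎

**Well-posedness.** Existence for bounded $f$ follows from the usual compactness method. Let $\Psi_n(r)=(r+\frac1n)^m-n^{-m}+\frac rn$ for $r\ge0$, extended as an odd function. Galerkin approximation gives martingale solutions of these uniformly parabolic equations. They are nonnegative by (2) with $S=r_-^2$.

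Apply (2) with truncations of $r^p$, $p\ge2$, and with $S'=\Psi_n$. The Burkholder and Gronwall inequalities give bounds, uniform in $n$, on
$$\mathbb E\sup_{t\le T}\|X_t\|_p^p,\qquad \mathbb E\iint X^{p-2}\Psi_n'(X)|\nabla X|^2,\qquad\mathbb E\iint|\nabla\Psi_n(X)|^2 .$$
Since $(1+r)\Psi_n'(r)\ge m$, they also bound $\mathbb E\iint|\nabla X|^2$. The equation gives uniform Hölder bounds in time with values in $H^{-1}$. The laws are therefore tight in $L^2_tL^2\cap C_tH^{-2}$, and limit points are martingale solutions.

Lemma 4 gives pathwise uniqueness. By the Yamada–Watanabe theorem [14] there is a unique strong solution, and it is strong Markov. The bounds also extend (2) to $S=r^p$.

Taking $\varphi=1$, $S'=\min(r/\delta,1)$ and $\delta\to0$ shows that $M_t=\int X_t$ is a supermartingale. Together with the equation tested against $G1$, this gives

$$\mathbb P(\sup_tM_t\ge R)\le\frac{\|x\|_1}R,\qquad\mathbb E\int_0^\infty\!\!\int X^m\le\int x\,G1 . \tag{3}$$

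Finally, the equation has a scaling symmetry:

$$(\sigma\ell)^\mu X(t/\sigma^2,\xi_0+\ell y)\ \text{ solves (1) with noise coefficient }\ \sigma^{-1}f(\xi_0+\ell y). \tag{4}$$

## 3. Proof of Theorem 1(a)

We modify $\int X^p$ so that it becomes concave wherever the solution exceeds the local height $(\sigma\ell)^{-\mu}$. There the noise itself produces a negative drift. Elsewhere diffusion dominates, up to an error that is integrable in time.

### Parameters

If $f$ is continuous and nowhere zero, fix any $\alpha>\max(\alpha_c,0)$. In both cases we can choose a real number $D\ge d$ with $q:=D/\mu\in(1,1+\alpha)$. Then $D>2$. With $\chi=D/(D-2)$, Sobolev's inequality gives $\|v^2\|_\chi\le C\|\nabla v\|_2^2$ on $H_0^1(O)$.

Since $q/(q-1)>1+1/\alpha$, we can fix $p>\max(q,2)$ so large that $\theta=(q-1)/(p-1)$ satisfies

$$D/\theta\ge1+\mu p(1+1/\alpha). \tag{5}$$

Put $r=p+m-1$ and $\gamma=1/(2p)$, and note that $r\chi\ge p$. Fix $\varepsilon\in(0,\frac12)$ with

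$$\tfrac{p(p-1)}2(1+\varepsilon)^2-\tfrac{p^2}2(1-\gamma)(1-\varepsilon)^2\le-\tfrac p8 . \tag{6}$$

This is possible because the left side equals $-p/4$ at $\varepsilon=0$.

### A cover adapted to the noise

For small $c_0$, the radius $\ell(\xi)=c_0|f(\xi)|^{1/\alpha}$ is at most $1$ and satisfies

$$|f(\xi')-f(\xi)|\le\varepsilon|f(\xi)|\quad\text{whenever }|\xi'-\xi|\le2\ell(\xi). \tag{7}$$

By Vitali's lemma there are points $\xi_i\in\{f\ne0\}$, with $\ell_i=\ell(\xi_i)$, such that the balls $B(\xi_i,\ell_i/10)$ are disjoint and the balls $B(\xi_i,\ell_i/2)$ cover $\{f\neq0\}$. Put $B_i=\bar B(\xi_i,\ell_i)\cap\bar O$ and $\sigma_i=|f(\xi_i)|$. Then $\sum\ell_i^d<\infty$.

Call $i,j$ *neighbours* if $B_i\cap B_j\ne\emptyset$. By (7), neighbours have comparable $\sigma$ and $\ell$. Each index therefore has boundedly many neighbours. Normalizing the functions $(1-|\xi-\xi_i|/\ell_i)_+^{\mu p}$ gives a Lipschitz partition of unity $(\phi_i)$ on $\{f\neq0\}$ with

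$$|\nabla\phi_i|^2/\phi_i\le C\ell_i^{-2}\phi_i^{r/p}. \tag{8}$$

### The Lyapunov function

For $A\ge1$, to be chosen, put
$$\lambda_i=\ell_i^d\Big(\frac A{\sigma_i\ell_i}\Big)^{\mu p},\qquad E_i=\frac1{\lambda_i}\int X^p\phi_i .$$
Only finitely many $\lambda_i$ lie below any given bound, and

$$\lambda_i^{r/p}\le\ell_i^{d(1-m)/p-2}\lambda_i^{r/p}=A^{-2}\sigma_i^2\lambda_i . \tag{9}$$

Let $\Gamma(s)=s$ for $s\le1$ and $\Gamma(s)=1+(s^\gamma-1)/\gamma$ for $s>1$. Define
$$\Phi=\int_{\{f=0\}}X^p+\sum_i\lambda_i\Gamma(E_i)=\int X^p-\sum_i\lambda_i\big(E_i-\Gamma(E_i)\big).$$
While $\|X\|_p$ stays bounded, the last sum involves a fixed finite set of indices, so Itô's formula applies. Also

$$\min\big(\|X\|_p^p,\ \inf_i\lambda_i\big)\le\Phi\le\|X\|_p^p. \tag{10}$$

Call $i$ *heavy* if $E_i>1$ and *light* otherwise. Let $\mathcal N$ consist of the heavy indices and their neighbours. Put
$$\omega=1-\sum_{i\text{ heavy}}(1-\Gamma'(E_i))\phi_i>0,\qquad\mathcal D=\|\omega X^r\|_\chi,\qquad J=\sum_{i\text{ heavy}}\sigma_i^2\lambda_iE_i^\gamma .$$
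Outside the heavy balls $\omega=1$. On them, $\omega=\sum_{i\in\mathcal N}\Gamma'(E_i)\phi_i$. Comparability of neighbours gives, with $C$ independent of $A$,

$$\sum_{i\in\mathcal N}\sigma_i^2\lambda_i\max(1,E_i^\gamma)\le CJ. \tag{11}$$

We have $\Phi\le\int_{\{\omega=1\}}X^p+\sum_{\mathcal N}\lambda_i\Gamma(E_i)$. Using $r\chi\ge p>r$, (9) and (11), we obtain

$$\Phi^{r/p}\le C(\mathcal D+J). \tag{12}$$

We now estimate the drift of $\Phi$.

**Diffusion.** By the Young and Sobolev inequalities, its contribution is
$$-p\int\nabla X^m\cdot\nabla(X^{p-1}\omega)\le-c\mathcal D+C\int X^r\frac{|\nabla\omega|^2}\omega .$$
By Cauchy–Schwarz, (8), Hölder, (9) and (11),
$$\int X^r\frac{|\nabla\omega|^2}\omega\le C\sum_{\mathcal N}\Gamma'(E_i)\ell_i^{-2}\int(X^p\phi_i)^{r/p}\le\frac C{A^2}\sum_{\mathcal N}\sigma_i^2\lambda_i\Gamma'(E_i)E_i^{r/p}\le\frac{CJ}{A^2}.$$

**Noise at heavy indices.** The Itô correction of $\lambda_i\Gamma(E_i)$ is
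$$\frac{p(p-1)}2\Gamma'(E_i)\int|f|^2X^p\phi_i+\frac{p^2}{2\lambda_i}\Gamma''(E_i)\Big|\int fX^p\phi_i\Big|^2 .$$
By (7), $|\int fX^p\phi_i|\ge(1-\varepsilon)\sigma_i\lambda_iE_i$. By (6), the heavy indices therefore contribute at most $-pJ/8$. Fix $A$ so large that half of this absorbs the term $CJ/A^2$.

**Noise at light indices.** A light index contributes $C\int|f|^2X^p\phi_i\le C\sigma_i^2\lambda_i$. The light indices having a neighbour with $E_j>K$ contribute at most $CK^{-\gamma}J$ in total. Fix $K>1$ large enough to absorb this too.

Call the remaining light indices *good*. They satisfy $\int_{B_i}X^p\le C\lambda_i$ and $\sum_{\text{good}}\phi_i\le\omega$. If $\mathcal G$ is the union of the good balls, we have shown

$$\mathcal L\Phi\le-c(\mathcal D+J)+C\int_{\mathcal G}|f|^2X^p\omega . \tag{13}$$

For any measurable set $U$, Hölder's inequality gives

$$\int_U|f|^2X^p\omega\le\Big(\int_U|f|^DX^q\Big)^{2/D}\mathcal D . \tag{14}$$

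Fix $R$ and suppose $M_t\le R$. Let $\mathcal G'$ be the union of the good balls with $\sigma_i\le s$, and $\mathcal G''$ the union of the other good balls. By (5), $\sigma_i^{D/\theta}\lambda_i\le C\sigma_i\ell_i^d$. Hence
$$\int_{\mathcal G'}|f|^DX^q\le M_t^{1-\theta}\Big(\int_{\mathcal G'}|f|^{D/\theta}X^p\Big)^\theta\le CR^{1-\theta}s^\theta .$$
By (14), for small $s=s(R)$ the contribution of $\mathcal G'$ to (13) is at most $c\mathcal D/4$.

Only finitely many balls have $\sigma_i>s$, so $\int_{\mathcal G''}X^p\le C_R$. The contribution of $\mathcal G''$ is thus always at most $C_R$. Interpolating $\int_{\mathcal G''}X^q$ between the exponents $m$ and $p$, and using (14), we find $\varepsilon_R>0$ such that this contribution is at most $c\mathcal D/4$ whenever $\int X^m\le\varepsilon_R$. With (12),
$$\mathcal L\Phi\le-c\,\Phi^{r/p}+C_R1_{\{\int X^m>\varepsilon_R\}}\qquad\text{when }M_t\le R .$$

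**Conclusion.** On $\{\int X^m>\varepsilon_R\}$, (10) bounds $\Phi$ from below. Since $1-r/p=(1-m)/p\in(0,1)$, concavity gives
$$\mathcal L\,\Phi^{(1-m)/p}\le-c+C_R\int X^m$$
before $\tau\wedge\rho_R$, where $\rho_R=\inf\{t:M_t\ge R\}$. Localization and (3) yield $\mathbb E(\tau\wedge\rho_R)<\infty$. Therefore
$$\mathbb P(\tau=\infty)\le\mathbb P(\rho_R<\infty)\le\|x\|_1/R .$$
Let $R\to\infty$. ∎

## 4. Proof of Theorem 1(b)

Here $d-\mu=\mu\alpha_c>0$, so $d\ge3$. We build a self-similar noise. Each cell can amplify its density, distribute it over many small balls, and carry it into smaller cells where the noise is weaker and independent.

### 4.1. Two lower bounds

The first combines Bénilan–Crandall monotonicity [5] with a Green function argument in the spirit of [6].

**Lemma 5.** Let $u$ solve $\partial_su=\Delta u^m$ in the unit ball $B$, with zero boundary values and $u(0)=1_U$, where $|U|\ge|B|/2$. There are $c,s_0>0$, depending only on $d$ and $m$, such that
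$$u(s,y)\ge c\,s^{1/(1-m)}(1-|y|)^{1/m}\qquad(0<s\le s_0).$$

*Proof.* We have $u\le1$, and $u$ vanishes after a time $T_*=T_*(d,m)$ [8]. For $\lambda\ge1$, the function $\lambda^{-1/(1-m)}u(\lambda s)$ is a solution with smaller initial datum. So $u(t)\le(t/s)^{1/(1-m)}u(s)$ for $t\ge s$, and
$$Gu(s)=\int_s^{T_*}u(t)^m\,dt\le Cs^{-m/(1-m)}u(s)^m .$$
The Green function of $B$ is at least $c(1-|y|)(1-|y'|^2)$. Testing the equation against $1-|y'|^2$ gives $\int u(s)(1-|y'|^2)\ge c-Cs$. These estimates prove the claim. ∎

The second lower bound moves mass towards weaker noise. Its constants do not depend on $d$.

Fix a smooth $F_0:\mathbb R\to(0,1]$ with $F_0(z)=1$ for $z\le2$ and $F_0(z)=e^{-z}$ for $z\ge3$. Write $y=(y_1,y')\in\mathbb R\times\mathbb R^{d-1}$, and let $e_1$ be the first coordinate vector. For a real Brownian motion $W$ put
$$\psi(y)=\big(1-y_1^2-(|y'|-d)_+^2\big)_+,\qquad z(t)=\tfrac12\log(1+2t),\qquad b_t=W_t-\Lambda(e^{z(t)}-1),$$
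$$V(t,y)=e^{\mu z(t)+F_0(y_1)b_t}\,\psi(y-z(t)e_1)^{3/m}.$$

**Lemma 6.** For some $\Lambda=\Lambda(m)$, the process $V$ is a subsolution of $dV=\Delta V^mdt+F_0(y_1)V\,dW$ as long as $|b_t|\le e^{z(t)}$.

*Proof.* All constants in this proof depend only on $m$ and $F_0$. On $\{\psi>0\}$ we have $|\nabla\psi|^2=4(1-\psi)$ and $\Delta\psi\ge-6$. On the support of $V$ we have $F_0\asymp e^{-z}$, and $F_0b$, $F_0'b$, $F_0''b$ are bounded. Hence
$$\Delta V^m\ge e^{m\mu z}(c\psi-C\psi^2),$$
where $\psi$ is evaluated at $y-ze_1$.

The martingale differential of $V$ is $F_0V\,dW$. Since $\dot z=e^{-2z}$, its drift is
$$V\big(\mu e^{-2z}-\Lambda e^{-z}F_0+\tfrac12F_0^2\big)-\tfrac3me^{(\mu-2)z+F_0b}\psi^{3/m-1}\partial_1\psi .$$
As $\mu-2=m\mu$ and $3/m-1\ge2$, this is at most $e^{m\mu z}(C\psi^2-c\Lambda\psi^{3/m})$. For large $\Lambda$ we have $c\psi+c\Lambda\psi^{3/m}\ge2C\psi^2$ for all $\psi\in[0,1]$. ∎

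Let $t_i=(e^{2i}-1)/2$, so that $z(t_i)=i$. Define the events
$$\mathcal C_i=\big\{|b_t|\le e^{z(t)}\text{ on }[t_{i-1},t_i],\ \ |b_{t_i}|\le e^i/2\big\}.$$
By Brownian scaling there is $p_m\in(0,1)$, depending only on $m$, such that

$$\mathbb P(\mathcal C_i\mid\mathcal F_{t_{i-1}})\ge p_m\quad\text{on }\{|b_{t_{i-1}}|\le e^{i-1}/2\}. \tag{15}$$

Set $c_m=\mu/\log(1/p_m)$. Since $\alpha<c_m\alpha_c$, we can fix $a>0$ with

$$a\alpha<1,\qquad a(d-\mu)>\log(1/p_m). \tag{16}$$

### 4.2. The noise

Write $Q_s=(-s,s)^d$. For a large integer $n$ put
$$\sigma=e^{-n},\qquad h=e^{-an},\qquad w=h/n^2 .$$
Let $B_1,\dots,B_N$ be the balls of radius $h$ with centres $\xi_j\in4h\mathbb Z^d\cap Q_{1/4}$. Then $N\asymp h^{-d}$, and their total volume is at least some $v_d\in(0,1)$ independent of $n$.

Near $B_j$ use the *local coordinate* $y$ defined by
$$\xi=\xi_j+(h-2w)e_1+wy .$$
In this coordinate $B_j$ has radius $n^2$, lies in $\{y_1<2\}$, and touches $2e_1$. For large $n$ it contains $\operatorname{supp}\psi$ at distance at least $1/2$ from its boundary. The $N$ sets $\{|y|<2n\}$ are disjoint, and their total volume in the original coordinates is $O(n^{-d})$.

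Choose $F\in C_c^\infty(Q_2)$, $0\le F\le1$, with the following properties.

- $F=1$ on $Q_1$, except on the $N$ sets $\{|y|<2n,\ y_1>2\}$.
- $F=F_0(y_1)\vartheta(y_1-n)$ on each set $\{|y|\le3n/2\}$. Here $0\le\vartheta\le1$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

Let $R_j$ be the similarity of ratio $w$ that sends $v\in\mathbb R^d$ to the point with local coordinate $(n+4)e_1+v$. The cubes $R_j(Q_2)\subset Q_1$ are disjoint, and $F$ vanishes on them.

Index an orthonormal basis $(\mathbf e_u)$ of $\ell^2$ by the finite words $u=j_1\cdots j_k$ in $\{1,\dots,N\}$, including the empty word. With $R_u=R_{j_1}\circ\dots\circ R_{j_k}$, define
$$f=\sum_u\sigma^{|u|}\,(F\circ R_u^{-1})\,\mathbf e_u .$$
The summands have disjoint supports, so $|f|\le1$. The sum over words of length $k$ has $C^\alpha$ norm at most $C_n(\sigma w^{-\alpha})^k$. By (16), $\sigma w^{-\alpha}<1$ for large $n$, so $f\in C^\alpha$.

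On $Q_2$, the function $\sigma^{-1}f\circ R_j$ is a copy of $f$ that uses only the modes whose words begin with $j$. Write $W=\beta_\emptyset$ for the root mode.

### 4.3. One generation

Put $\varepsilon_0=v_d/32$. Let $\kappa\in(0,1)$ be a constant independent of $n$, to be fixed in Step 4 below. Call $x\ge0$ *charged* if
$$\int_{Q_1}(1-x/\kappa)_+^2\le\varepsilon_0 .$$
A charged function is nonzero. Let $X$ be the solution on $Q_1$. Say that *child $j$ is charged at time $t$* if $(\sigma w)^\mu X_t\circ R_j$ is charged. Let $\rho$ be the first time $t\ge1$ at which at least $N'=\lceil N/4\rceil$ children are charged.

**Proposition 7.** Uniformly over bounded charged initial data,
$$\mathbb P(\rho<\infty)\ge h^\mu\,p_m^n\,e^{-o(n)}.$$

*Proof.* **Step 1: amplification.** Put
$$K=n^{1/3},\qquad T=2\mu an,\qquad\mathcal E_t=e^{W_t-t/2},\qquad Y=\frac X{\kappa\mathcal E},\qquad g=f-\mathbf e_\emptyset .$$
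In $Q_1$ we have $|g|\le2$, and $g$ is supported on a set of volume $O(n^{-d})$.

Let $\tilde{\mathbb P}$ be the Girsanov measure on $\mathcal F_T$ under which $\tilde W_t=W_t-t-K(t\wedge1)$ is a Brownian motion and the other modes are unchanged. Denote the resulting family by $\tilde\beta$. Itô's product rule gives
$$dY=(\kappa\mathcal E)^{m-1}\Delta Y^m\,dt+Yg\cdot d\tilde\beta+K1_{t<1}\,Y\,(g\cdot\mathbf e_\emptyset)\,dt .$$

Take $\varphi\in C_c^\infty(Q_1)$ with $0\le\varphi\le1$ and $\varphi=1$ on $Q_{1/2}$. Let $I_t=\int(1-Y_t)_+^2\varphi$. In (2), drop the nonpositive gradient term and integrate the other one by parts. The diffusion then contributes at most
$$(\kappa\mathcal E)^{m-1}\int\Theta(Y)\Delta\varphi,\qquad\Theta(y)=\int_y^\infty2(1-v)_+\,mv^{m-1}dv\in[0,2].$$
All other terms are supported where $Y\le1$ and $g\ne0$. Hence
$$I_T\le\varepsilon_0+C\int_0^T(\kappa\mathcal E_t)^{m-1}dt+Cn^{-d}(T+K)+\mathcal M_T,$$
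where $\mathcal M$ is a $\tilde{\mathbb P}$-martingale with $\langle\mathcal M\rangle_T\le Cn^{-2d}T$.

Since $\log\mathcal E_t=\tilde W_t+t/2+K(t\wedge1)$, dominated convergence shows that the time integral tends to $0$ in $\tilde{\mathbb P}$-probability as $n\to\infty$. So, for large $n$, the event
$$\{I_T\le2\varepsilon_0,\ \ 0\le\tilde W_T\le n^{2/3},\ \ |\tilde W_1|\le K\}$$
has $\tilde{\mathbb P}$-probability at least $1/3$. On this event
$$\frac{d\mathbb P}{d\tilde{\mathbb P}}=\exp\Big(-\tilde W_T-K\tilde W_1-\frac T2-K-\frac{K^2}2\Big)\ge h^\mu e^{-o(n)} .$$
On it we also have $\kappa\mathcal E_T\ge2h^{-\mu}$ and $|\{Y_T<\frac12\}\cap Q_{1/2}|\le8\varepsilon_0=v_d/4$.

Thus, with $\mathbb P$-probability at least $h^\mu e^{-o(n)}$, at least $N/2$ of the balls $B_j$ satisfy $X_T\ge h^{-\mu}$ on at least half their volume. Call these indices *selected*, and condition on $\mathcal F_T$.

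**Step 2: a pointwise bound.** Put $\mathcal E'_t=\mathcal E_{T+t}/\mathcal E_T$. The noise coefficient on $B_j$ is the constant $\mathbf e_\emptyset$. So, for $u$ as in Lemma 5,
$$h^{-\mu}\,\mathcal E'_t\;u\Big(\int_0^t(\mathcal E'_s)^{m-1}ds,\ \frac{\xi-\xi_j}h\Big)$$
is a solution on $B_j$. For selected $j$, take $U$ to be the rescaled set $\{X_T\ge h^{-\mu}\}\cap B_j$. By Lemma 4 this solution lies below $X_{T+t}$.

By the Cameron–Martin formula and symmetry, the event $\{|\log\mathcal E'_t-Kt|\le1\text{ for }t\le1\}$ has probability at least $ce^{-(K+1/2)^2/2}=e^{-o(n)}$. On this event $\int_0^1(\mathcal E')^{m-1}\asymp1/K$. Lemma 5 then gives, for large $n$,
$$X_{T+1}\ge c\,h^{-\mu}e^KK^{-1/(1-m)}n^{-2/m}\ge w^{-\mu}\quad\text{on }\{y\in\operatorname{supp}\psi\},$$
simultaneously for all selected $j$.

**Step 3: transport.** Restart time and $W$ at $T+1$. For $t\le t_n$, the support of $V$ lies in the region where $f=F_0(y_1)\mathbf e_\emptyset$. By (4) and Lemmas 4 and 6, in the local coordinate of each selected $j$,

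$$w^\mu X_t\ge V(t,\cdot)\quad\text{for }t\le t_n,\text{ as long as }|b|\le e^{z}. \tag{17}$$

By (15), the event $\mathcal C_1\cap\dots\cap\mathcal C_{n-1}$ has probability at least $p_m^{n-1}$. Work on this event and condition on $\mathcal F_{t_{n-1}}$.

**Step 4: charging the children.** For selected $j$ put
$$\hat X_j(s,v)=(\sigma w)^\mu X(t_{n-1}+s/\sigma^2,R_jv),\qquad0\le s\le s_*:=\tfrac12(1-e^{-2}).$$
By (4), it solves the equation in $Q_7$ with a noise coefficient bounded by $e^3$. Lemma 3 with $\delta=\kappa^m$ bounds the conditional expectation of
$$\int_0^{s_*}\!\!\int_{Q_6}|\nabla L_\delta(\hat X_j)|^2$$
by a constant $C_1$ independent of $n$, $\kappa$ and $j$.

By (15) and Markov's inequality, with conditional probability at least $p_m/2$, the event $\mathcal C_n$ occurs and the average of these integrals over the selected $j$ is at most $2C_1/p_m$. In that case there is a time $s$ at which at least half of the selected indices satisfy
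$$\int_{Q_6}|\nabla L_\delta(\hat X_j(s))|^2\le\frac{4C_1}{p_ms_*} .$$
By (17), $\hat X_j(s)\ge c$ on a ball of radius $1/2$ in $Q_6$. So $L_\delta(\hat X_j(s))\le C$ on that ball. Poincaré's inequality now gives $\int_{Q_6}L_\delta(\hat X_j(s))^2\le C_2$, with $C_2$ independent of $n$ and $\kappa$. Consequently
$$|\{\hat X_j(s)<\kappa\}\cap Q_1|\le\frac{C_2}{m^2\log^2\kappa}.$$
Fix $\kappa$ so that the right side is at most $\varepsilon_0$. Then at least $N/4$ children are charged at the same time. Multiplying the probabilities from the four steps proves the proposition. ∎

### 4.4. Branching

Let $P_n$ be the lower bound in Proposition 7. By (16),
$$P_nN'\ge\exp\big(n[a(d-\mu)-\log(1/p_m)-o(1)]\big)>1$$
for large $n$. Fix such an $n$.

Let $\pi(t)$ be the infimum of $\mathbb P(\tau>t)$ over bounded charged data, for the problem on $Q_1$. Then $\pi(0)=1$.

On $\{\rho<\infty\}$, take the first $N'$ charged children at time $\rho$. Truncate their rescaled data at $\kappa$, which leaves them charged. Solve the Dirichlet problem in each of the cubes $R_j(Q_1)$ from these data. By Lemma 4 these solutions lie below $X$.

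They are driven by disjoint families of Brownian motions, so they are independent conditionally on $\mathcal F_\rho$. By (4), each is a copy of the problem on $Q_1$, slowed down by the factor $\sigma^{-2}\ge1$. Since $\rho\ge1$,
$$\pi(k+1)\ge\Xi(\pi(k)),\qquad\Xi(s)=P_n\big(1-(1-s)^{N'}\big).$$
The function $\Xi$ is increasing, with $\Xi(0)=0$ and $\Xi'(0)>1$. Hence $\Xi(\pi_*)\ge\pi_*$ for some $\pi_*\in(0,1)$, and by induction $\pi(k)\ge\pi_*$ for all $k$. Every charged datum therefore survives forever with probability at least $\pi_*$.

Finally, place $k$ disjoint translates of $\ell Q_2$ in $O$, with $\ell$ small. Give each the corresponding translate of $\ell^{-1}f(\cdot/\ell)$, using disjoint families of modes. Under (4) the datum $x\equiv1$ is unchanged, and it is charged. Comparison and independence give
$$\mathbb P(\tau=\infty)\ge1-(1-\pi_*)^k .$$
Taking $k$ large proves Theorem 1(b). ∎

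## 5. Proof of Theorem 2

By Morrey's inequality, $f$ is $\alpha$-Hölder for some $\alpha>0$. If $u=\operatorname{div}\mathbf v$, then $f_ku=\operatorname{div}(f_k\mathbf v)-\nabla f_k\cdot\mathbf v$. Since $L^{2s/(s+2)}\subset H^{-1}$, the Hölder and Minkowski inequalities give

$$\sum_k\|f_ku\|_{H^{-1}}^2\le C\|u\|_{H^{-1}}^2 . \tag{18}$$

Boundedness of $f$ and (18) are the properties of the noise used in the existence proof of [1, Theorem 2.2]. See [1, Remark 3.2] and [15, §3] for general $d$.

That theory gives, for nonnegative $x\in L^p$ with $p\ge4$, a unique nonnegative solution. It is continuous in $H^{-1}$ and has locally bounded $L^p$ moments. It comes with a selection $\eta\in\Psi(X)$ such that $dX=\Delta\eta\,dt+Xf\cdot d\beta$, and it satisfies Itô's formula for $\|X\|_{H^{-1}}^2$.

The solution is the limit in $L^2(\Omega;C([0,T];H^{-1}))$ of the solutions $X^\lambda\in L^2_tH^1_0$ with nonlinearity $\Psi_\lambda(r)+\lambda r$, where $\Psi_\lambda$ is the Yosida approximation. In both models $\eta\ge0$.

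### 5.1. The Zhang model

Put $N=\|X\|_{H^{-1}}^2$ and $P=\|X\|_1+\|X\|_2^2$. By (18),
$$\mathcal LN\le-2c_0P+C_0N .$$
Fix $\nu\in(1,2)$ with $L^\nu\subset H^{-1}$. Since $P\ge\|X\|_\nu^\nu$, we have $P\ge c(N^{\nu/2}+N)$. An interpolation of this kind underlies [15]. Put $V=N^{1-\nu/2}$, and consider times before $\tau$.

If $C_0N\le c_0P$, concavity gives $\mathcal LV\le-c(1+V)$.

Otherwise $N\ge c$ and $\|X\|_2\le C\sqrt N\le C\|X\|_\nu$. Interpolating $L^\nu$ between $L^1$ and $L^2$ then gives $\|X\|_2\le C\|X\|_1$. So $1+V\le C\sqrt N\le C\|X\|_1$, while $\mathcal LV\le CV$.

In both cases
$$\mathcal LV\le-c(1+V)+C\|X\|_1 .$$
The last term can be cancelled by a linear functional, which has no Itô correction:
$$\mathcal L\int X\,G1=-\int\eta\le-c\|X\|_1 .$$
For large $C'$, the process $U=1+V+C'\int X\,G1\ge1$ therefore satisfies $\mathcal LU\le-cU$ before $\tau$. Localization and Fatou's lemma give $\mathbb Ee^{c\tau}\le U_0$. ∎

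### 5.2. The BTW model

Let $\mathcal E_t(\xi)=\exp(f(\xi)\cdot\beta_t-|f(\xi)|^2t/2)$, in its jointly continuous version. Fix $p>\max(4,d/2)$, so that $G:L^p\to L^\infty$ is bounded.

**Step 1: a pointwise bound.** We claim that, for $s\le t$,

$$X_t\le X_s\,\mathcal E_t/\mathcal E_s. \tag{19}$$

For finitely many modes, an estimate of this type is due to Gess [10].

By the Markov property we may take $s=0$ and $0\le x\in L^p$. Let $Z=z\mathcal E$ with $0<z\in C^1(\bar O)$, and let $\rho_\lambda=\inf\{t:\min Z_t\le\lambda\}$. Then $\rho_\lambda\to\infty$ as $\lambda\to0$. Before $\rho_\lambda$ we have $\Psi_\lambda(X^\lambda)=1$ on $\{X^\lambda>Z\}$. By (2),
$$\mathcal L\|(X^\lambda-Z)_+\|_2^2\le\lambda\|\nabla Z\|_2^2+C\|(X^\lambda-Z)_+\|_2^2 .$$
Apply Gronwall's lemma and let $\lambda\to0$, using lower semicontinuity of $u\mapsto\|u_+\|_2$ on $H^{-1}$. This gives $\mathbb E\|(X_t-z\mathcal E_t)_+\|_2^2\le e^{Ct}\|(x-z)_+\|_2^2$. Letting $z\to x$ in $L^2$ proves (19).

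**Step 2: potential estimates.** By (19), the sets $A_t=\{X_t>0\}$ decrease, up to null sets. Since $\eta_t=1$ on $A_t$, for $s<t$,
$$(t-s)1_{A_t}\le\int_s^t\eta_r\,dr\le G\Big(X_s+\int_s^tX_rf\cdot d\beta_r\Big).$$
We use this in two ways. First, take conditional expectations. Second, take the supremum in space, and use $G:L^p\to L^\infty$, Burkholder's inequality and (19). The results are

$$\mathbb P(\xi\in A_{2t}\mid\mathcal F_t)\le\frac{GX_t(\xi)}t\ \text{ for a.e. }\xi,\qquad\mathbb P(\tau>t+1\mid\mathcal F_t)\le C\|X_t\|_p . \tag{20}$$

**Step 3: the region of strong noise.** For $1\le s\le t$ put $O_s=\{|f|^2\le1/s\}$. We claim

$$\mathbb E\min\big(1,\|\mathcal E_t1_{O\setminus O_s}\|_p\big)\le Ct^{d/\alpha}e^{-t/(16s)}=:\mathcal R(s,t). \tag{21}$$

Partition $O\setminus O_s$ into at most $Ct^{d/\alpha}$ pieces of diameter at most $t^{-1/\alpha}$. On a piece containing $\xi_0$ we have $|f-f(\xi_0)|\le C/t$. So every moment of $\mathcal E_t(\xi)/\mathcal E_t(\xi_0)$ is bounded there, uniformly in $t$. By Cauchy–Schwarz,
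$$\mathbb E\|\mathcal E_t1_{\text{piece}}\|_p^{1/4}\le C\big(\mathbb E\,\mathcal E_t(\xi_0)^{1/2}\big)^{1/2}\le Ce^{-t/(16s)} .$$
Summing over the pieces proves (21).

**Step 4: bootstrap.** Let $a(t)=\operatorname{ess\,sup}_\xi\mathbb P(\xi\in A_t)$. Using $A_{2t}\subset A_s$ and (19)–(21),
$$\mathbb P(\xi\in A_{2t})\le\frac Ct\,\mathbb E\big[1_{\xi\in A_s}\,G(\mathcal E_t1_{O_s})(\xi)\big]+C\mathcal R(s,t).$$
By the martingale property we may replace $\mathcal E_t$ by $\mathcal E_s$ inside the expectation. On $O_s$, every moment of $\mathcal E_s$ is bounded uniformly in $s$. The Hölder and Minkowski inequalities therefore give, for each $\varepsilon\in(0,1)$,
$$a(2t)\le\frac{C_\varepsilon}t\,a(s)^{1-\varepsilon}+C\mathcal R(s,t).$$
Take $s=t^{1-\varepsilon}$. If $a(t)=O(t^{-k})$, it follows that $a(t)=O(t^{-1-k(1-\varepsilon)^2})$. Starting from $k=0$ and choosing $\varepsilon$ small at each stage, we obtain $a(t)=O(t^{-k})$ for every $k$.

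Finally, (19)–(21) and Cauchy–Schwarz yield
$$\mathbb P(\tau>t+1)\le C\Big(\mathbb E\int_{O_s}\mathcal E_t^p1_{A_t}\Big)^{1/p}+C\mathcal R(s,t)\le Ce^{pt/s}a(t)^{1/(2p)}+C\mathcal R(s,t).$$
Choose $s=t/(K\log t)$. The first term decays faster than every power of $t$, and the second is $O(t^{d/\alpha-K/16})$. Since $K$ is arbitrary, $\tau$ has all moments. ∎
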